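\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\alt}{\mathrm{alt}}

\begin{document}

\title[Amenable boundary and averaging of homotopies]{Simplicial volume and amenable boundary by averaging homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Kim and Kuessner. For a compact manifold of dimension at least $2$ whose boundary components have amenable fundamental groups, the relative simplicial volume equals the simplicial volume of the interior, and equals each finite Lipschitz simplicial volume of the interior. The underlying isometry between relative and absolute bounded cohomology is proved for arbitrary pairs of spaces by averaging homotopies of singular simplices. No previous theorem on bounded cohomology is used.
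\end{abstract}

\maketitle

\section{Introduction}

Gromov's simplicial volume \cite{Gro82} is the infimum of the norm $\|\sum a_i\sigma_i\|_1=\sum|a_i|$ over the real fundamental cycles of a manifold. A connected, oriented, compact manifold $V$ with interior $M$ carries several such invariants. Relative fundamental cycles of $(V,\partial V)$ give the \emph{relative simplicial volume} $\|V,\partial V\|$. Locally finite fundamental cycles of $M$ give the \emph{simplicial volume} $\|M\|$. If $g_M$ is a Riemannian metric on $M$, then locally finite fundamental cycles whose simplices have a common Lipschitz bound give the \emph{geometric}, or \emph{Lipschitz}, \emph{simplicial volume} $\|M,g_M\|_\Lip$. One always has
\begin{equation}\label{eq:easy}
\|V,\partial V\|\le\|M\|\le\|M,g_M\|_\Lip .
\end{equation}

L\"oh and Sauer \cite{LS09-1} obtained equality for amenable boundary under additional hypotheses on the ends of $M$. Kim and Kuessner \cite{KK} removed these hypotheses. The purpose of this paper is to give a simpler proof of their results, in the same generality. The central one concerns bounded cohomology.

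\begin{theorem}\label{thm:iso}
Let $A$ be a subspace of an arbitrary topological space $X$, and suppose that $\pi_1(A,a)$ is amenable for every $a\in A$. Then the natural map
$$H^n_b(X,A)\longrightarrow H^n_b(X)$$
is an isometric isomorphism for every $n\ge2$.
\end{theorem}

Duality turns this into a statement about manifolds.

\begin{theorem}\label{thm:dual}
Let $M$ be the interior of a connected, oriented, compact $n$--manifold $V$ for which $H^n_b(V,\partial V)\to H^n_b(V)$ is an isometric isomorphism.
\begin{enumerate}
\item If $\|M\|<\infty$, then $\|V,\partial V\|=\|M\|$.
\item If a Riemannian metric $g_M$ on $M$ satisfies $\|M,g_M\|_\Lip<\infty$, then $\|V,\partial V\|=\|M\|=\|M,g_M\|_\Lip$.
\end{enumerate}
\end{theorem}

For amenable boundary the finiteness of $\|M\|$ is automatic, and one arrives at the main result of \cite{KK}.

\begin{corollary}\label{cor:main}
Let $M$ be the interior of a connected, oriented, compact manifold $V$ with $\dim V\ge2$, all of whose boundary components have amenable fundamental group. Then $\|V,\partial V\|=\|M\|$. This number also equals $\|M,g_M\|_\Lip$ for every Riemannian metric $g_M$ with $\|M,g_M\|_\Lip<\infty$.
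\end{corollary}

We know of two earlier approaches to Theorem \ref{thm:iso}. The one in \cite{KK} goes through Gromov's multicomplexes and his relative mapping theorem; see \cite{FM23} for the theory of multicomplexes and \cite{Cap} for the subtleties of its relative version. The other is due to Bucher, Burger, Frigerio, Iozzi, Pagliantini and Pozzetti \cite{BBFIPP}, who treat countable CW pairs; see also \cite[Chapter 5]{Fri17}. Their argument is short once three results are granted: Ivanov's theorem that the bounded cochains of the universal cover form a strong relatively injective resolution, the comparison theorem for such resolutions, and the averaging map to alternating cochains on an amenable $\pi_1(X)$--set. The first of these rests on a tower of principal bundles that kills the higher homotopy groups \cite{Iva87,Iva17}.

The proof below works on the singular simplices of $X$ themselves. It needs only the homotopy extension and lifting properties, the prism formula, alternation and invariant means. It consists of one lemma, applied $n+1$ times. Suppose that the value of a cocycle on a simplex in $A$ depends only on the homotopy class of the simplex relative to its $k$--skeleton. Averaging over loops of the $k$--faces makes the value depend only on the class relative to the $(k-1)$--skeleton. In the end the cocycle is constant on each path component of $A$, and its alternation vanishes on $A$. The vanishing of $H^n_b(A)$, which both earlier proofs take as an input, comes out as the case $X=A$.

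Several ideas are borrowed. Disposing of the homotopy groups one at a time by averaging is Gromov's idea \cite[Section 3.3]{Gro82}, and it also underlies Ivanov's proofs, including the one by simplicial sets and Postnikov systems \cite{Iva20}. Deforming simplices to chosen representatives goes back to Eilenberg and Zilber \cite{EZ50}. Alternation is used to kill simplices in $A$ in both \cite{KK} and \cite{BBFIPP}. What we add is the observation that one may average over homotopies of each simplex separately, with iterated means taken in a fixed order. No model of $X$ and no group acting on such a model is then required.

Section \ref{sec:bc} proves Theorem \ref{thm:iso}. Section \ref{sec:sv} proves Theorem \ref{thm:dual} and Corollary \ref{cor:main}. It follows the duality approach of \cite{Lo07,KK}, with direct arguments in place of the results on $\ell^1$--homology quoted there.

\section{Bounded cohomology}\label{sec:bc}

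In this section $(X,A)$ is a pair as in Theorem \ref{thm:iso}. All coefficients are real. We write $S_n(X)$ for the set of singular $n$--simplices and $C_n(X)$ for the finite chains. The space $C^n_b(X)$ consists of the bounded functions on $S_n(X)$, with the supremum norm and coboundary $\delta f=f\circ\partial$. Those vanishing on $S_n(A)$ form $C^n_b(X,A)$. The cohomologies $H^*_b(X)$ and $H^*_b(X,A)$ of these complexes carry the quotient seminorms.

\subsection{Preliminaries about homotopies and means}

Put $I=[0,1]$. Each $k$--face $F$ of $\Delta^n$ is identified with $\Delta^k$ by the affine map preserving the order of the vertices, and $\sigma_F$ denotes the restriction to $F$ of a singular simplex $\sigma$. Paths and homotopies are concatenated from left to right, and a bar denotes reversal.

The prism chain $P(H)\in C_{n+1}(X)$ of a homotopy $H\colon\Delta^n\times I\to X$ is a signed sum of $n+1$ simplices. It satisfies
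\begin{equation}\label{eq:prism}
\partial P(H)=H_1-H_0-\sum_i(-1)^iP(\partial_iH),
\end{equation}
where $\partial_iH$ is the restriction of $H$ over the $i$--th face \cite[proof of Theorem 2.10]{Hat02}.

A \emph{mean} on a set $G$ is a positive linear functional $m$ on $\ell^\infty(G)$ with $m(1)=1$. A group is \emph{amenable} if it has a left invariant mean; abelian groups are amenable. Given means $m_1,\dots,m_r$ on groups $G_1,\dots,G_r$, in this order, their \emph{iterated mean} on $G_1\times\dots\times G_r$ is
$$m(\varphi)=m_1\bigl(g_1\mapsto m_2(g_2\mapsto\cdots m_r(g_r\mapsto\varphi(g_1,\dots,g_r))\cdots)\bigr).$$
Two properties are immediate from this formula.
\begin{itemize}
\item[(M1)] If every $m_i$ is left invariant, so is $m$.
\item[(M2)] If $\varphi$ does not depend on $g_i$, then $m_i$ may be omitted.
\end{itemize}
The order of the means will never be changed.

For $\tau\in S_k(A)$, let $E_\tau$ be the space of maps $\Delta^k\to A$ that agree with $\tau$ on $\partial\Delta^k$, with the compact-open topology. Paths in $E_\tau$ are homotopies in $A$ relative to $\partial\Delta^k$. For $k=0$ we have $E_\tau=A$.

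\begin{lemma}\label{lem:amenable}
The group $\pi_1(E_\tau,\tau)$ is amenable.
\end{lemma}

\begin{proof}
For $k=0$ this is the hypothesis. For $k\ge1$, the space $E_\tau$ is the fibre through $\tau$ of the restriction fibration $\Map(\Delta^k,A)\to\Map(\partial\Delta^k,A)$. Since $\Delta^k$ is contractible, there is a path in $\Map(\Delta^k,A)$ from $\tau$ to a constant map $a$. Fibre transport along it gives $\pi_1(E_\tau,\tau)\cong\pi_1(E_a,a)=\pi_{k+1}(A,a)$, which is abelian.
\end{proof}

\subsection{An averaging lemma}

For $\sigma,\sigma'\in S_n(A)$ and $k\ge0$, write $\sigma\sim_k\sigma'$ if $\sigma$ and $\sigma'$ are homotopic in $A$ relative to the $(k-1)$--skeleton of $\Delta^n$. Thus $\sim_{n+1}$ is equality, while $\sigma\sim_0\sigma'$ means that the two simplices lie in the same path component of $A$. Call $f\in C^n_b(X)$ \emph{$k$--stable} if $\sigma\sim_k\sigma'$ implies $f(\sigma)=f(\sigma')$.

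\begin{lemma}\label{lem:average}
Let $n\ge1$ and $0\le k\le n$, and let $f\in C^n_b(X)$ be a $(k+1)$--stable cocycle. Then there is a $k$--stable cocycle $f'=f+\delta u$ with $\|f'\|_\infty\le\|f\|_\infty$ and $\|u\|_\infty\le n\|f\|_\infty$.
\end{lemma}

\begin{proof}
\emph{Choices.} Choose a representative in each $\sim_k$--class of $S_k(A)$. For $\tau\in S_k(A)$, let $\hat\tau$ be the representative of its class, and choose a path $p_\tau$ from $\tau$ to $\hat\tau$ in $E_\tau$. Put $G_\tau=\pi_1(E_{\hat\tau},\hat\tau)$. Fix a left invariant mean on this group and a loop representing each of its elements, all depending only on $\hat\tau$. For a $k$--simplex $\tau$ of $X$ not contained in $A$, let $G_\tau$ be trivial, and let $p_\tau$ and the loop be the stationary homotopy of $\tau$. Finally, fix for each $j$ a retraction
$$r_j\colon\Delta^j\times I\to(\Delta^j\times\{0\})\cup(\partial\Delta^j\times I).$$

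For a singular simplex $\sigma$ of $X$, of any dimension, put
$$G(\sigma)=\prod_FG_{\sigma_F},$$
where $F$ runs over the $k$--faces of the domain of $\sigma$, in lexicographic order. Let $m_\sigma$ be the iterated mean on $G(\sigma)$. To $g=(g_F)\in G(\sigma)$ we associate a homotopy $H(\sigma,g)$ starting at $\sigma$. It is stationary on the $(k-1)$--skeleton, it is $p_{\sigma_F}*g_F$ on each $k$--face $F$, and it is extended over the faces of dimension $j=k+1,k+2,\dots$ by composing with $r_j$. Let $\sigma^g$ be the simplex at which it ends. If $\sigma$ lies in $A$, so does $H(\sigma,g)$.

\smallskip
\emph{The new cocycle.} For $\sigma\in S_n(X)$ and $\rho\in S_{n-1}(X)$, define
$$f'(\sigma)=m_\sigma\bigl(g\mapsto f(\sigma^g)\bigr),\qquad
u(\rho)=m_\rho\bigl(g\mapsto f(P(H(\rho,g)))\bigr).$$
The two norm bounds are clear. Let $q_i\colon G(\sigma)\to G(\partial_i\sigma)$ be the projection. By construction $\partial_iH(\sigma,g)=H(\partial_i\sigma,q_ig)$. Applying the cocycle $f$ to \eqref{eq:prism} therefore gives
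$$f(\sigma^g)-f(\sigma)=\sum_i(-1)^if\bigl(P(H(\partial_i\sigma,q_ig))\bigr).$$
Face inclusions preserve the lexicographic order, so (M2) gives $m_\sigma(\varphi\circ q_i)=m_{\partial_i\sigma}(\varphi)$ for every bounded function $\varphi$ on $G(\partial_i\sigma)$. Applying $m_\sigma$ to the displayed identity yields $f'-f=\delta u$. In particular $f'$ is a cocycle.

\smallskip
\emph{Stability.} Let $K$ be a homotopy in $A$ from $\sigma$ to $\sigma'$ relative to the $(k-1)$--skeleton. Its restriction $K_F$ to a $k$--face shows that $\sigma_F$ and $\sigma'_F$ have the same representative. Hence $G(\sigma)=G(\sigma')$ and $m_\sigma=m_{\sigma'}$. Define $b\in G(\sigma)$ by
$$b_F=\bigl[\,\overline{p_{\sigma'_F}}*\overline{K_F}*p_{\sigma_F}\bigr].$$
For any $g\in G(\sigma)$, the concatenation
$$L=\overline{H(\sigma,g)}*K*H(\sigma',bg)$$
is a homotopy in $A$ from $\sigma^g$ to $(\sigma')^{bg}$, stationary on the $(k-1)$--skeleton. On a $k$--face $F$ it is a loop in $E_{\sigma_F}$ with class
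$$g_F^{-1}\,\bigl[\,\overline{p_{\sigma_F}}*K_F*p_{\sigma'_F}\bigr]\,b_F\,g_F=g_F^{-1}b_F^{-1}b_Fg_F=1 .$$
Let $\Sigma$ be the $k$--skeleton of $\Delta^n$. Null-homotopies of these loops fit together to deform $L|_{\Sigma\times I}$, with its ends fixed, to the stationary homotopy. By the homotopy extension property of the CW pair
$$\bigl(\Delta^n\times I,\ (\Delta^n\times\partial I)\cup(\Sigma\times I)\bigr),$$
we can deform $L$ in $A$, with its ends fixed, to a homotopy that is stationary on $\Sigma$. Thus $\sigma^g\sim_{k+1}(\sigma')^{bg}$, and so $f(\sigma^g)=f((\sigma')^{bg})$. Since $b$ does not depend on $g$, property (M1) gives
$$f'(\sigma)=m_\sigma\bigl(g\mapsto f((\sigma')^{bg})\bigr)=m_{\sigma'}\bigl(g\mapsto f((\sigma')^{g})\bigr)=f'(\sigma').\qedhere$$
\end{proof}

\subsection{Proof of the isometry}

\begin{proposition}\label{prop:relative}
For each $n\ge1$ there is a constant $\kappa_n$ with the following property. For every cocycle $f\in C^n_b(X)$ there is a cocycle $f'=f+\delta u$ in $C^n_b(X,A)$ with
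$$\|f'\|_\infty\le\|f\|_\infty,\qquad\|u\|_\infty\le\kappa_n\|f\|_\infty .$$
In particular, taking $X=A$, every bounded cocycle $f$ of degree $n\ge1$ on $A$ has a primitive of norm at most $\kappa_n\|f\|_\infty$.
\end{proposition}

\begin{proof}
Every $n$--cochain is $(n+1)$--stable. Applying Lemma \ref{lem:average} for $k=n,n-1,\dots,0$ gives a $0$--stable cocycle $f_0=f+\delta u_0$ with $\|f_0\|_\infty\le\|f\|_\infty$ and $\|u_0\|_\infty\le n(n+1)\|f\|_\infty$.

Consider the usual alternation map on singular chains,
$$\alt(\sigma)=\frac1{(j+1)!}\sum_\pi\operatorname{sgn}(\pi)\,\sigma\circ\pi\qquad(\sigma\in S_j(X)),$$
where $\pi$ runs over the affine symmetries of $\Delta^j$. It is a natural chain map and is the identity in degree $0$. By acyclic models, $\alt-\mathrm{id}=\partial D+D\partial$, where $D\sigma=\sigma_*(d_j)$ for fixed finite chains $d_j\in C_{j+1}(\Delta^j)$. Put
$$f'=f_0\circ\alt=f_0+\delta(f_0\circ D).$$
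Then $\|f'\|_\infty\le\|f_0\|_\infty$ and $\|f_0\circ D\|_\infty\le\|d_{n-1}\|_1\|f_0\|_\infty$. If $\sigma\in S_n(A)$, all the $\sigma\circ\pi$ lie in one path component of $A$, so $f_0$ takes the same value on them. The signs sum to zero because $n\ge1$. Hence $f'(\sigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
The map is surjective by Proposition \ref{prop:relative}. To see that it is injective, suppose that $f\in C^n_b(X,A)$ equals $\delta v$ with $v\in C^{n-1}_b(X)$. Then $v|_A$ is a bounded cocycle of degree $n-1\ge1$, so $v|_A=\delta w$ with $w$ bounded. Extending $w$ by zero, we get $f=\delta(v-\delta w)$ with $v-\delta w\in C^{n-1}_b(X,A)$.

The map clearly does not increase seminorms. Proposition \ref{prop:relative} says that its inverse does not increase them either.
\end{proof}

\section{Simplicial volume}\label{sec:sv}

\subsection{Fundamental cycles and duality}

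Let $V$ be a connected, oriented, compact $n$--manifold, and put $W=\partial V$. Using a collar, identify the interior of $V$ with
$$M=V\cup_W\bigl(W\times[0,\infty)\bigr),$$
and put $U=M\setminus V$. Collapsing the added collar is a homotopy equivalence of pairs $(M,U)\to(V,W)$. It induces isometric isomorphisms in homology and in bounded cohomology, both absolute and relative. In particular the fundamental class $[M,U]\in H_n(M,U)$ has $\ell^1$--seminorm $\|V,\partial V\|$.

A possibly infinite chain in $M$ is \emph{locally finite} if each compact set meets only finitely many of its simplices. A locally finite $n$--cycle $c$ is \emph{fundamental} if it represents the local orientation at one point of $M$, and hence at every point. The finitely many terms of such a cycle that meet $V$ form a relative cycle $c_V$ representing $[M,U]$. This proves the first inequality in \eqref{eq:easy}; the second holds by definition.

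\begin{lemma}\label{lem:distance}
Suppose that $H^n_b(V,\partial V)\to H^n_b(V)$ is an isometric isomorphism. Then every locally finite fundamental cycle $c$ with $\|c\|_1<\infty$ satisfies
$$\inf\{\|c+\partial b\|_1 : b\in C_{n+1}(M)\}\le\|V,\partial V\|.$$
\end{lemma}

\begin{proof}
The infimum $d$ is the distance from $c$ to the subspace $\partial C_{n+1}(M)$ in $\ell^1(S_n(M))$. By the Hahn--Banach theorem, there is $f\in C^n_b(M)$ that vanishes on this subspace and satisfies $\|f\|_\infty\le1$ and $f(c)=d$. Thus $f$ is a cocycle.

Let $\varepsilon>0$. By hypothesis there is a cocycle $f'=f+\delta u\in C^n_b(M,U)$ with $u$ bounded and $\|f'\|_\infty\le1+\varepsilon$. Absolute convergence gives $\delta u(c)=u(\partial c)=0$. Therefore
$$d=f'(c)=f'(c_V)=\langle f',[M,U]\rangle\le(1+\varepsilon)\|V,\partial V\|.\qedhere$$
\end{proof}

\subsection{Geometric simplicial volume}

For the Lipschitz statement we need a variant of the standard smoothing of singular simplices.

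\begin{lemma}\label{lem:lip}
Let $M$ carry a Riemannian metric. There is a map $s$ from singular simplices to Lipschitz singular simplices that commutes with taking faces and fixes every Lipschitz simplex.
\end{lemma}

\begin{proof}
Embed $M$ smoothly in some $\mathbb R^N$, and let $\rho$ be a smooth retraction of an open neighbourhood onto $M$. The embedding and $\rho$ are locally Lipschitz. So a simplex in $M$ is Lipschitz if and only if it is Lipschitz as a map to $\mathbb R^N$.

By induction on the dimension we construct $s(\sigma)$ together with a homotopy from $\sigma$ to $s(\sigma)$, compatibly with faces. If $\sigma$ is Lipschitz, so are its faces, and we take the stationary homotopy. Otherwise, extend the homotopies already given on the faces to a homotopy from $\sigma$ to a simplex $\sigma'\colon\Delta^j\to M$. The restriction of $\sigma'$ to $\partial\Delta^j$ is Lipschitz, so it has a Lipschitz extension $\lambda\colon\Delta^j\to\mathbb R^N$. Approximate $\sigma'-\lambda$ uniformly by a smooth map $\eta$ that vanishes on $\partial\Delta^j$. If the approximation is close enough, then $\rho\circ((1-t)\sigma'+t(\lambda+\eta))$ is a homotopy relative to $\partial\Delta^j$ from $\sigma'$ to the Lipschitz simplex $s(\sigma)=\rho\circ(\lambda+\eta)$. Finally, modify the first homotopy by this one, without changing it over $\partial\Delta^j$, using the homotopy extension property.
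\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
(1) Choose a locally finite fundamental cycle $c$ of finite norm. For every finite chain $b$, the cycle $c+\partial b$ is again locally finite and fundamental. Lemma \ref{lem:distance} gives $\|M\|\le\|V,\partial V\|$, and \eqref{eq:easy} gives the converse.

(2) Now $c$ can be chosen with a common Lipschitz bound on its simplices. For a finite chain $b$, the fundamental cycle $c+\partial s(b)$ also has such a bound, because it differs from $c$ in finitely many Lipschitz simplices. Moreover,
$$\|c+\partial s(b)\|_1=\|s(c+\partial b)\|_1\le\|c+\partial b\|_1 .$$
Lemma \ref{lem:distance} gives $\|M,g_M\|_\Lip\le\|V,\partial V\|$, and we conclude by \eqref{eq:easy}.
\end{proof}

\subsection{Compact manifolds with amenable boundary}

It remains to show that $\|M\|$ is finite. This is a case of L\"oh's finiteness criterion \cite[Theorem 6.1]{Lo07}. We include a proof, which combines her construction along the collar with a duality argument in the style of Matsumoto and Morita \cite{MM85}.

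\begin{lemma}\label{lem:finite}
If $n\ge2$ and each component of $W=\partial V$ has amenable fundamental group, then $\|M\|<\infty$.
\end{lemma}

\begin{proof}
We first claim that every cycle $z\in C_{n-1}(W)$ lies in the $\ell^1$--closure of the convex set
$$\{\partial b : b\in C_n(W),\ \|b\|_1\le\kappa_n\|z\|_1\}.$$
Otherwise the Hahn--Banach theorem gives $\varphi\in C^{n-1}_b(W)$ with $\varphi(z)>\kappa_n\|z\|_1\|\delta\varphi\|_\infty$. By Proposition \ref{prop:relative}, we have $\delta\varphi=\delta u$ with $\|u\|_\infty\le\kappa_n\|\delta\varphi\|_\infty$. The bounded cocycle $\varphi-u$ has degree $n-1\ge1$, so it is a coboundary by the same proposition. Hence $\varphi(z)=u(z)\le\kappa_n\|z\|_1\|\delta\varphi\|_\infty$, a contradiction.

Let $c_0$ be a relative fundamental cycle of $(V,W)$, and put $z_0=\partial c_0$. Using the claim, choose inductively $b_j\in C_n(W)$ such that $\|b_j\|_1\le\kappa_n\|z_j\|_1$ and $z_{j+1}=z_j-\partial b_j$ has norm at most $2^{-j}$. Let $Q_j$ be the prism chain over $z_j$ in $W\times[j,j+1]$. Then $\|Q_j\|_1\le n\|z_j\|_1$, and
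$$\partial\bigl(Q_j-b_j\times\{j+1\}\bigr)=z_{j+1}\times\{j+1\}-z_j\times\{j\}.$$
Consequently
$$c_0+\sum_{j\ge0}\bigl(Q_j-b_j\times\{j+1\}\bigr)$$
is a locally finite cycle of finite norm. It represents the local orientation at the interior points of $V$, so it is fundamental.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorem \ref{thm:iso} for the pair $(V,\partial V)$ and Lemma \ref{lem:finite} supply the hypotheses of Theorem \ref{thm:dual}.
\end{proof}

\begin{remark}
The geometric applications in \cite{KK} follow from Corollary \ref{cor:main} as they do there. A complete manifold of finite volume and pinched negative curvature is the interior of a compact manifold whose boundary components have virtually nilpotent fundamental groups \cite{BGS85}. Its Lipschitz simplicial volume is finite, and the ratio of this invariant to the volume depends only on the Riemannian universal cover \cite{Gro82,LS09-2}. Hence the three simplicial volumes coincide for these manifolds, and $\|M\|/\Vol(M,g_M)$ depends only on the Riemannian universal cover.
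\end{remark}

\end{document}
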